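# The classification of generalized cusps with solvable holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballas, Cooper and Leitner classified the properly convex manifolds $C\cong\partial C\times[0,\infty)$ with compact strictly convex boundary and virtually nilpotent fundamental group. We classify them assuming only that the fundamental group has no non-abelian free subgroup. Exactly three new families appear. They give generalized cusps with compact boundary and fundamental group of exponential growth in every dimension $n\ge4$. In particular, every closed Sol 3-manifold is the boundary of one.

## 1. Introduction

Let $n\geq 2$ and $V=\mathbb R^{n+1}$. A *convex end* is a properly convex $n$-manifold $C=\Omega/\Gamma$, homeomorphic to $\partial C\times[0,\infty)$, such that $\partial C$ is compact and $\partial\Omega=\Omega\setminus\operatorname{int}\Omega$ contains no segment. *Equivalence* of convex ends is the relation generated by projective embeddings that are homotopy equivalences. (The definition in [BCL] also asks that the ends be diffeomorphic. We omit this clause.)

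### Previous results

Cooper, Long and Tillmann [CLT] introduced convex ends with virtually nilpotent group under the name *generalized cusps*. The main theorem of Ballas, Cooper and Leitner [BCL] says that each is equivalent to an explicit *$\psi$-cusp*, so its group is virtually abelian. The moduli space is described in [BCL2]. Cooper and Tillmann [CT] removed the hypothesis on the boundary for $\pi_1$-injective ends of irreducible manifolds whose group is virtually $\mathbb Z^{n-1}$. Choi [Ch] studied radial ends with more general groups under hypotheses on eigenvalues.

Fléchelles [Fl] extended the definition of generalized cusp to virtually solvable groups and gave the first example that is not virtually nilpotent. It has dimension 6 and its group has virtual cohomological dimension 3, so its boundary is not compact. For compact boundary, I know of no earlier example or classification beyond the virtually nilpotent case. This paper gives both.

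### The models

Write $\mathbb R^m=\mathbb R^{m_1}\oplus\dots\oplus\mathbb R^{m_k}$, and let $y_i\in\mathbb R^{m_i}$ denote the components of $y\in\mathbb R^m$. A *model* is a projective image of one of the following sets.

**(D)** For $\psi_1,\dots,\psi_n>0$, the set $\{x\in\mathbb R_+^n:\sum\psi_i\log x_i\ge0\}$.

**(A)** For $k\ge2$, $m_i\ge1$ and $n=k+m$, the set
$$\Big\{(x,y)\in\mathbb R^k\times\mathbb R^m:\ x_i>|y_i|^2,\ \ \prod_i(x_i-|y_i|^2)^{m_i}\ge1\Big\}.$$

**(A\*)** For the same data, the set
$$\Big\{[x:y:z]:\ x\in\mathbb R_+^k,\ y\in\mathbb R^m,\ \ z\ge\sum_i\frac{|y_i|^2}{x_i}-\prod_ix_i^{m_i/m}\Big\}.$$

**(B)** Let $k,u,m_i\ge0$, $\psi_1,\dots,\psi_k>0$ and $n=k+2m+u+1$. Let $J:\mathbb R^m\to\operatorname{Hom}(\mathbb R^m,\mathbb R^u)$ be linear with
$$|J(a)b|^2=\sum_i|a_i|^2|b_i|^2.\tag{1}$$
The model consists of the $(x,a,w,y,z)\in\mathbb R^k\times\mathbb R^m\times\mathbb R^m\times\mathbb R^u\times\mathbb R$ with $d_i:=x_i-|a_i|^2>0$ and
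$$z\ \ge\ |y|^2+\sum_i\frac{|(w-J(a)^Ty)_i|^2}{d_i}-\sum_i\psi_i\log d_i .$$

The domains of [BCL] are (D), and (B) with $m=0$. The three new families are (A), (A\*), and (B) with $m>0$.

Each model $\Omega$ carries a solvable group $G$, given in §2, that acts simply transitively on $\partial\Omega$. Let $\mathcal G(\Omega)$ be the group of projective maps that preserve $\Omega$, normalize $G$ and preserve its Haar measure. We will see that $\mathcal G(\Omega)=G\rtimes O$ with $O$ compact.

### Results

**Theorem 1 (Uniformization).** *Let $C=\Omega/\Gamma$ be a convex end such that $\Gamma$ has no non-abelian free subgroup. Then $\Omega$ contains a model $\Omega'$ such that $\Gamma$ is a cocompact lattice in $\mathcal G(\Omega')$. In particular $C$ is equivalent to $\Omega'/\Gamma$.*

*Conversely, the quotient of any model $\Omega'$ by a torsion-free cocompact lattice in $\mathcal G(\Omega')$ is a convex end.*

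**Theorem 2 (Uniqueness).** *Two $n$-dimensional convex ends whose groups have no non-abelian free subgroup are equivalent if and only if their holonomy groups are conjugate in $\mathrm{PGL}(V)$. In that case their models are projectively equivalent.*

**Corollary 3.** *Consider convex ends whose group $\Gamma$ has no non-abelian free subgroup.*

1. *For $n\le3$ they are all equivalent to $\psi$-cusps. For $n=4$ their boundaries are exactly the closed flat and Sol 3-manifolds.*
2. *Let $F$ be a number field with $k\ge2$ archimedean places, and let $\mathcal U\subset\mathcal O_F^\times$ be torsion-free of finite index. Then $\Gamma=\mathcal O_F\rtimes\mathcal U$ occurs with $n=[F:\mathbb Q]+k$.*
3. *$\Gamma$ is virtually solvable of derived length at most 3. This bound is attained for every $n\ge5$.*

For the proof, we first replace $\partial\Omega$ by a homogeneous hypersurface (§3). We then describe that hypersurface using one of Vinberg's homogeneous cones (§§4–5). Finally, the existence of a lattice imposes a conservation law on a graph attached to the cone, and this leaves only the models (§6).

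### Conventions and standard facts

A convex cone is *proper* if its closure contains no line. We write $\operatorname{Fr}$ for the topological frontier. A *triangular group* is a connected Lie group of real matrices that are upper triangular in some basis.

**(F1)** A triangular group is closed, its exponential map is a diffeomorphism, and it has no nontrivial compact subgroup. The automorphism group of a proper open convex cone acts properly on the cone. Hence a triangular group preserving such a cone acts freely and properly.

**(F2)** Let $Q\ne0$ be a closed proper convex cone. A linear group that preserves $Q$ and has unipotent commutator subgroup has a common eigenvector in $Q$.

For abelian groups this follows from Brouwer's theorem and induction on dimension. In general, go up the derived series, letting each term act on the vectors of $Q$ fixed by its commutator subgroup.

**(F3)** If a linear map preserves a closed proper convex cone with nonempty interior, then its spectral radius is an eigenvalue with an eigenvector in the cone [Bi].

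## 2. The models are convex ends

For each model we define $G$ and an invariant function $h$.

**(D)** The group consists of the maps $x_i\mapsto e^{t_i}x_i$ with $\sum\psi_it_i=0$. Put $h=-\sum\psi_i\log x_i$.

**(A)** Put $d_i=x_i-|y_i|^2$ and $h=-\sum m_i\log d_i$. The group consists of the affine maps
$$(d_i,y_i)\mapsto(e^{2t_i}d_i,\ e^{t_i}y_i+\eta_i),\qquad\textstyle\sum m_it_i=0.$$
Homogeneous hypersurfaces of this kind appear in affine differential geometry; compare [DV].

**(A\*)** Put $b_i=y_i/x_i$, $q=z-\sum x_i|b_i|^2$ and $h=-1-q/\prod x_i^{m_i/m}$. The group consists of the maps
$$(x_i,b_i,q)\mapsto(e^{2t_i}x_i,\ e^{-t_i}b_i+\beta_i,\ q),\qquad\textstyle\sum m_it_i=0,$$
which are linear in $(x,y,z)$.

**(B)** Use coordinates $(d,a,b,y,q)$ defined by
$$x_i=d_i+|a_i|^2,\qquad w_i=d_ib_i+(J(a)^Ty)_i,\qquad z=q+|y|^2+\sum d_i|b_i|^2.\tag{2}$$
Put $h=-q-\sum\psi_i\log d_i$. The group is $N\rtimes\mathbb R^k$, where $N$ fixes $d$ and $q$ and acts by
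$$(a,b,y)\mapsto(a+\xi,\ b+\beta,\ y+J(a)\beta+\eta),$$
and $\mathbb R^k$ acts by
$$(d_i,a_i,b_i,y,q)\mapsto\big(e^{2t_i}d_i,\ e^{t_i}a_i,\ e^{-t_i}b_i,\ y,\ q-2\textstyle\sum\psi_it_i\big).$$
These maps are affine in the original coordinates, by (1). For example, the map with parameter $\beta$ adds $x_i\beta_i$ to $w_i$ and adds $2\langle w,\beta\rangle+\sum x_i|\beta_i|^2$ to $z$.

In every case $G$ is triangular, $\Omega=\{h\le0\}$, and $G$ acts simply transitively on each level set of the submersion $h$. Each orbit contains a point where the vector coordinates ($y$, or $a,w,y$) vanish. At such a point the Hessian of $h$ is
$$\begin{aligned}
\text{(A)}\quad&\sum m_i\big(dx_i^2/x_i^2+2|dy_i|^2/x_i\big),\\
\text{(B)}\quad&2|dy|^2+\sum\big(\psi_i\,dx_i^2/x_i^2+2(\psi_i|da_i|^2+|dw_i|^2)/x_i\big).
\end{aligned}\tag{3}$$
For (A\*), the Hessian of $\sum|y_i|^2/x_i-\kappa\prod|x_i|^{m_i/m}$ at $y=0$ is
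$$2\sum|dy_i|^2/x_i+\kappa\,Q_x(dx),\tag{4}$$
where $Q_x$ is positive semidefinite with kernel $\mathbb Rx$. Case (D) is immediate.

By $G$-invariance, each model is convex and its boundary has definite second fundamental form. It is properly convex, since otherwise a segment of the frontier would pass through every boundary point. It is also the convex hull of its boundary. For (A\*), this is seen on the slices $x=\text{const}$. The other models are closed in $\mathbb R^n$ and contain no line.

From now on we scale $G$ to lie in $\mathrm{SL}(V)$. Let $O\subset\mathcal G(\Omega)$ be the stabilizer of $[v]\in\partial\Omega$, lifted so that it fixes $v$. Then $\mathcal G(\Omega)=G\rtimes O$. The action of $O$ on $\mathfrak g\cong T_{[v]}\partial\Omega$ preserves volume and the conformal class of the second fundamental form, so it is orthogonal. The vectors $v$, $Xv$, $XX'v$ with $X,X'\in\mathfrak g$ span $V$. Hence the closed group $O$ is bounded, and so compact.

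A compact group acts trivially on $\Omega/G\cong[0,\infty)$, so $\mathcal G(\Omega)$ preserves $h$. For a torsion-free cocompact lattice $\Gamma$, the map $-h:\Omega/\Gamma\to[0,\infty)$ is therefore a proper submersion, hence a trivial bundle. This proves the converse part of Theorem 1.

## 3. A homogeneous hypersurface

Let $C=\Omega/\Gamma$ be as in Theorem 1. By the Tits alternative, $\Gamma$ is virtually solvable. Lift it to matrices of determinant $\pm1$ preserving an open convex cone $\mathcal C_\Omega$ over $\operatorname{int}\Omega$. By invariance of domain, $\partial\Omega$ is open in $\operatorname{Fr}\Omega$. Thus no segment in $\operatorname{Fr}\Omega$ meets $\partial\Omega$.

The following proposition extends the homogeneity theorem of [CLT] from nilpotent to solvable groups.

**Proposition 4.** *There are a triangular group $G\subset\mathrm{SL}(V)$ and a $G$-orbit $Y\subset\Omega$ with the following properties.*

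1. *$\Gamma$ normalizes $G$, preserves its Haar measure, preserves $Y$ and acts cocompactly on $Y$.*
2. *$G$ acts simply transitively on $Y$. The set $Y$ is a hypersurface with definite second fundamental form, and is open in the frontier of its convex hull.*
3. *$G$ is unimodular. There is an ideal $\mathfrak n_0\supset[\mathfrak g,\mathfrak g]$ consisting of nilpotent matrices such that $G$ acts on $[\mathfrak n_0,\mathfrak n_0]$ with determinant one.*

*Proof.* **Step 1: the group.** We use a variant of the syndetic hull of [FG]. Let $L$ be the identity component of the real Zariski closure of $\Gamma$. Then $\Gamma_0=\Gamma\cap L$ is normal and of finite index in $\Gamma$. By the structure of solvable algebraic groups, $L=L_+\rtimes K$, where $K$ is a compact torus and $L_+$ is the triangular group of elements with positive eigenvalues.

Let $N_0$ be the real Zariski closure of $[\Gamma_0,\Gamma_0]$. It is unipotent and contains $[L,L]$. A discrete Zariski dense subgroup of a real unipotent group is a cocompact lattice [Ra, Theorem 2.1]. So the first and second derived groups of $\Gamma_0$ are cocompact lattices in $N_0$ and $[N_0,N_0]$. It follows that $\Gamma_0$ has discrete image in $L/N_0=(L_+/N_0)\times K$.

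Project $\Gamma_0$ to the vector group $L_+/N_0$, and let $G\subset L_+$ be the preimage of the linear span of its image. Put $H=GK$. Then $H$ is connected, $\Gamma_0$ is a cocompact lattice in $H$, and $\Gamma$ normalizes $G$ and $H$. Every $\Gamma_0$-invariant subspace of $V$ is $H$-invariant.

The torsion-free group $\Gamma_0$ acts properly and cocompactly on the contractible manifolds $H/K\cong G$ and $\partial\Omega$. Hence $\dim G=n-1$.

Since $\Gamma_0$ normalizes lattices in $N_0$ and $[N_0,N_0]$, it acts on their Lie algebras with determinant $\pm1$. By cocompactness so does $H$. Also $H$ acts trivially on $\mathfrak g/\mathfrak n_0$. This proves (3). Every element of $\Gamma$ has a power in $\Gamma_0$, so $\Gamma$ preserves the Haar measure of $G$.

**Step 2: an invariant set disjoint from $\Omega$.** Let $\Lambda$ be the union of the sets $\mathbb P(\ker T)$, over all limits $T=\lim\gamma_j/\|\gamma_j\|$ with $\gamma_j\in\Gamma_0$ distinct. We claim:

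(∗) *$\Lambda$ is $H$-invariant and disjoint from $\Omega$. If $x_j\to x\in\Omega$ and the $\gamma_j\in\Gamma_0$ are distinct, then all accumulation points of $\gamma_jx_j$ lie in $\Lambda$.*

Given $g\in H$, write $\gamma_jg^{-1}=b_j\gamma_j'$ with $\gamma'_j\in\Gamma_0$ and $b_j$ in a compact subset of $H$. Then $g\ker T$ is the kernel of a limit of $\gamma'_j/\|\gamma'_j\|$. This gives invariance.

The map $T\ne0$ preserves the closed proper cone $\overline{\mathcal C_\Omega}$, so its kernel misses $\mathcal C_\Omega$. After passing to a subsequence, $\gamma_j^{-1}/\|\gamma_j^{-1}\|\to T'$, and $TT'=T'T=0$. For $v\in\mathcal C_\Omega$, the point $[T'v]=\lim\gamma_j^{-1}[v]$ lies in $\mathbb P(\ker T)$. By proper discontinuity it also lies in $\overline\Omega\setminus\Omega$.

A point of $\partial\Omega\cap\mathbb P(\ker T)$ would be joined to $[T'v]$ by a segment in $\operatorname{Fr}\Omega$, which is impossible. So $\Lambda\cap\Omega=\emptyset$. Finally $\gamma_jx_j\to Tx\in\mathbb P(\ker T')$, which completes the proof of (∗).

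**Step 3: an $H$-orbit inside $\Omega$.** Let $V'$ be a quotient of $V$ by a $\Gamma_0$-invariant subspace. We show by induction on $\dim V'$ that every nonempty $\Gamma_0$-invariant open convex cone $Q\subset V'$ contains an $H$-orbit. The case $V'=0$ is trivial. If $\overline Q$ contains a line, divide by $\overline Q\cap-\overline Q$ and use induction.

Otherwise (F2) gives a $\Gamma_0$-eigenvector $p\in\overline Q$. It is an $H$-eigenvector with positive eigenvalues. By induction there is $v$ with $Hv\subset Q+\mathbb Rp$. The open sets $\{g\in H:g(v+tp)\in Q\}$ increase with $t$, cover $H$, and are left $\Gamma_0$-invariant. By cocompactness one of them is all of $H$.

Therefore
$$\Omega_1=\{x:Hx\subset\operatorname{int}\Omega\}$$
is nonempty. It is convex, open by cocompactness, and invariant under $H$ and $\Gamma$.

**Step 4: the hypersurface.** The group $K$ fixes a point of $\Omega_1$. Let $X\cong H/K$ be the $H$-orbit of that point. Then $X/\Gamma_0$ is a closed hypersurface in the interior of $C_0=\Omega/\Gamma_0$, and its inclusion is a homotopy equivalence. Both it and $\partial C_0$ represent the nonzero class of $H_{n-1}(C_0;\mathbb Z/2)$, so together they bound a compact region. Let $Z\subset\Omega$ be the preimage of this region, and put
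$$Y=Z\cap\operatorname{Fr}\Omega_1=(Z\setminus X)\cap\operatorname{Fr}\Omega_1 .$$

A segment from $\partial\Omega$ to $X$ meets $Y$, so $Y$ is nonempty. It is open in $\operatorname{Fr}\Omega_1$, and $Y/\Gamma_0$ is compact. By (∗), $Y$ is open and closed in the $H$-invariant set $\operatorname{Fr}\Omega_1\setminus\Lambda$. Since $H$ is connected, it preserves $Y$.

The action of $H$ on $Y$ is proper because that of $\Gamma_0$ is. So $G$ acts freely. By invariance of domain the $G$-orbits are the components of $Y$, and hence they are also $H$-orbits. Each lies in $\Omega$ but not in $\Omega_1$, so each meets $\partial\Omega$. Thus $Y=H(\partial\Omega\cap\operatorname{Fr}\Omega_1)$, which is $\Gamma$-invariant.

Suppose $Y$ had distinct components $Y'$ and $Y''$. Choose a proper ray in $C_0$ that starts on $X/\Gamma_0$ and otherwise avoids $Z/\Gamma_0$. Precede it by the image of a segment from a point of $Y''\cap\partial\Omega$ to a lift of its starting point. This segment lies in $\Omega_1$ except for its first point. We get a proper ray from $\partial C_0$ that misses $Y'/\Gamma_0$. This is impossible, because $Y'/\Gamma_0$ is homologous mod 2 to $\partial C_0$. So $Y$ is a single $G$-orbit.

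A point of $Y\cap\partial\Omega$ is an extreme point of $\overline{\Omega_1}$, and hence so is every point of $Y$. Thus $Y$ is a smooth convex hypersurface containing no segment. Its Gauss map in an affine chart is injective, so it has open image, and by Sard's theorem it has a regular point. The second fundamental form is definite there, and so everywhere by homogeneity. Finally, $\operatorname{conv}Y\subset\overline{\Omega_1}$, so $Y$ lies in the frontier of $\operatorname{conv}Y$. It is open there by invariance of domain. ∎

To prove Theorem 1, it remains to show that $\Omega'=Y\cup\operatorname{int}\operatorname{conv}Y$ is a model with group $G$.

## 4. Convex functions on homogeneous cones

We use Vinberg's normal decomposition [Vi, Chapter II] in the following form.

Let a triangular group $S$ act simply transitively on a proper open convex cone $P\subset W$. Fix $e\in P$, and for $x\in W$ let $L_x\in\mathfrak s$ be the element with $L_xe=x$. Then there is a decomposition, unique up to numbering,
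$$W=\bigoplus_{1\le i\le j\le r}W_{ij},\qquad W_{ii}=\mathbb Re_i,\qquad e=\sum e_i,$$
with the following properties.

* The $L_{e_i}$ form a basis of an abelian subalgebra $\mathfrak a$, with dual basis $\alpha_i$. This subalgebra acts on $W_{ij}$ with weight $(\alpha_i+\alpha_j)/2$.
* For $i<j$, the space $\mathfrak n_{ij}=\{L_x:x\in W_{ij}\}$ has weight $(\alpha_j-\alpha_i)/2$ under $\operatorname{ad}\mathfrak a$. Moreover $S=N\rtimes\exp\mathfrak a$, where $\mathfrak n=\bigoplus\mathfrak n_{ij}$.
* For $i<j$ there is an inner product on $W_{ij}$ such that $L_xe_i=x$ and $L_xx'=2\langle x,x'\rangle e_j$ for $x,x'\in W_{ij}$.

Let $\chi_i$ be the character of $S$ with differential $\alpha_i$. Define functions $d_i$ on $P$ by $d_i(se)=\chi_i(s)$. Let $e_i^*\in W^*$ be the coefficient of $e_i$.

Draw an edge $i\to j$ when $i<j$ and $W_{ij}\ne0$. Any numbering compatible with this acyclic graph may be used. The properties above have two consequences.

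* The functional $e_i^*$ is $N$-invariant exactly when $i$ is a source, and then $d_i=e_i^*$.
* The eigenlines of $S$ are the lines $\mathbb Re_j$ with $j$ a sink. For such $j$ we have $d_i(v+te_j)=d_i(v)+t\delta_{ij}$.

**Lemma 5.** *Let $\lambda=\prod\chi_i^{s_i}$ with $\sum s_i=1$. Let $c:P\to\mathbb R$ be smooth and homogeneous of degree one, with positive semidefinite Hessian whose kernel is the radial line. Suppose that $c\circ s-\lambda(s)c$ is linear for every $s\in S$. Then, after renumbering and subtracting a linear function, one of the following holds, with $\kappa>0$.*

(a) *$c=-\kappa\prod d_i^{s_i}$, where $r\ge2$ and all $s_i>0$.*

(b) *$c=\kappa\prod d_i^{s_i}$, where $r\ge2$, the vertex $1$ is a source, $s_1>0$, and $s_i<0$ for $i>1$.*

(c) *$c=-d_1\sum_{i>1}\psi_i\log(d_i/d_1)$, where the vertex $1$ is a source, all $\psi_i>0$, and $\lambda=\chi_1$.*

*Proof.* If $r=1$ then $c$ is linear and (c) holds. Let $r\ge2$.

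Let $X\in\mathfrak s$ act on functions by $Xf(v)=df_v(Xv)$. This preserves $W^*\oplus\mathbb Rc$. The algebra $\mathfrak a$ is diagonalizable on $W^*$, and acts on the quotient with weight $\sigma=\sum s_i\alpha_i$. Subtract a linear function so that $c$ lies in the generalized $\sigma$-weight space. Then
$$Zc=\sigma(Z)c+\tau_Z\qquad(Z\in\mathfrak a),$$
where $\tau_Z\in W^*$ has weight $\sigma$.

For $X\in\mathfrak n_{ij}$, the function $Xc$ is linear and has generalized weight $\sigma-(\alpha_j-\alpha_i)/2$. So it is a true weight vector. Comparing $Z(Xc)$ with $X(Zc)$ now gives $X\tau_Z=0$. Moreover,
$$Xc\ne0\ \Longrightarrow\ 2\sigma=\alpha_j-\alpha_i+\alpha_l+\alpha_{l'}\ \text{ for some }l,l'\ \Longrightarrow\ s_j>0.\tag{5}$$

*Suppose $\tau\ne0$.* An $N$-invariant functional vanishes on $W_{ij}=\mathfrak n_{ij}e$ for $i<j$. So, after renumbering, $\sigma=\alpha_1$, the vertex $1$ is a source, and $\tau_Z=-\big(\sum\psi_i\alpha_i(Z)\big)e_1^*$ for some real $\psi_i$. Homogeneity gives $\sum\psi_i=0$.

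By (5), $c$ is $N$-invariant. Integrating along $\exp(\mathfrak a)e$ gives the formula in (c), up to a multiple of $e_1^*$. The Hessian at $e$ in the direction $e_i$, for $i>1$, equals $\psi_i$. So $\psi_i>0$.

*Suppose $\tau=0$.* Then $c(\sum t_ie_i)=C\prod t_i^{s_i}$ for a constant $C$. On the hyperplane $\sum s_ix_i=0$, the Hessian of this function at $e$ is $-C\sum s_ix_i^2$, and it must be positive definite. This hyperplane is the orthogonal complement of $e$ for the form $\sum s_ix_i^2$, which takes the value $1$ at $e$. So either $C<0$ and all $s_i>0$, or $C>0$ and exactly one $s_j$ is positive, the others being negative.

Let $C>0$ and $s_j>0$. Suppose $0\ne x\in W_{ij}$ with $i<j$. Since $\sigma\ne\alpha_j$, the functional $L_xc$ vanishes on $W_{ij}$ for weight reasons. Hence
$$\operatorname{Hess}_ec(x,x)=(L_xc)(x)-dc_e(L_xx)=-2Cs_j|x|^2<0,$$
a contradiction. So $j$ is a source. By (5), $c$ is $N$-invariant, and (b) holds.

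Let $C<0$. If $c$ is $N$-invariant then (a) holds. Otherwise (5) and $s_i>0$ force $l=l'=i$, so $r=2$ and $\sigma=(\alpha_1+\alpha_2)/2$. Then $L_xc=\ell(x)e_1^*$ for $x\in W_{12}$, with $\ell$ linear. Extend $\ell$ by zero on $e_1$ and $e_2$. Then $L_x\ell=\ell(x)e_1^*$. So $c-\ell$ is $N$-invariant and has the form (a). ∎

## 5. From the hypersurface to a homogeneous cone

Let $G$ and $Y$ be as in Proposition 4, and put $\hat G=\mathbb R_+G$. Let $\mathcal C$ be the open convex cone over $\operatorname{int}\operatorname{conv}Y$, and let $\hat Y\subset\overline{\mathcal C}$ be the cone over $Y$. By (F2), $\hat G$ has an eigenvector $p\in\overline{\mathcal C}$. Let $\lambda$ be its character.

**Lemma 6.** *For every such $p$, the group $\hat G$ acts simply transitively on the image $D$ of $\mathcal C$ in $V/\mathbb Rp$.*

*Proof.* The set $D$ is convex and $\dim\hat G=\dim D$. So it suffices to show that all orbits in $D$ are open. Suppose not. Since $\hat G$ acts freely on $\mathcal C$, there are $v\in\mathcal C$ and $X\in\hat{\mathfrak g}$ with $Xv=p$. Then $e^{tX}v=v+f(t)p$, where $f(t)\ge0$ for $t\ge0$.

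Order $V$ by the cone $\overline{\mathcal C}$. Given $g\in\hat G$, choose $b\ge1$ with $b^{-1}v\le gv\le bv$ and $b^{-1}\le\lambda(g)\le b$. Then
$$b^{-1}v\le e^{-tX}ge^{tX}v\le bv\qquad(t\ge0).$$
This order interval is a compact subset of $\mathcal C$. By (F1), $e^{-tX}ge^{tX}$ is bounded for each $g$, and so $e^{-t\operatorname{ad}X}$ is bounded for $t\ge0$. The eigenvalues of $\operatorname{ad}X$ are real, and they sum to zero by unimodularity. Hence $\operatorname{ad}X=0$.

It follows that $X(\hat Gv)\subset\mathbb Rp$. The orbit $\hat Gv$ spans $V$. Otherwise a nonzero $\hat G$-eigenfunctional would vanish at $v$, whereas such a functional has a constant nonzero sign on $\hat Y$, and hence on $\mathcal C$. Thus $X$ has image $\mathbb Rp$, and the orbits of $e^{tX}$ in $Y$ are segments. This is a contradiction. ∎

Since $Y$ is open in the frontier of its convex hull and contains no segment, $\hat Y+\mathbb R_+p\subset\mathcal C$. Split $V=(V/\mathbb Rp)\oplus\mathbb Rp$. By Lemma 6, $\hat Y$ is the graph of a smooth function $F:D\to\mathbb R$, and $\mathcal C$ is its open epigraph. The function $F$ is homogeneous of degree one, and its Hessian is positive semidefinite with radial kernel.

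Let $E_p$ be the intersection of the kernels of all functionals that are nonnegative on $\mathcal C$ and vanish at $p$. Thus $E_p/\mathbb Rp$ is the largest subspace whose translations preserve $D$.

**Choose $p$ with $\dim E_p$ minimal.** Put $E=E_p$ and $W=V/E$. The image $P_0$ of $\mathcal C$ in $W$ is a proper open convex cone. By Lemma 6 and (F1), the image $S_0$ of $\hat G$ in $\mathrm{GL}(W)$ acts simply transitively on $P_0$. So the kernel $G_0$ of $\hat G\to S_0$ acts simply transitively on each affine space $(v+E)/\mathbb Rp$ with $v\in\mathcal C$.

**Lemma 7.** *The cone $R=\overline{\mathcal C}\cap E$ is the ray through $p$.*

*Proof.* Suppose that $E'=\operatorname{span}R$ has dimension at least 2. Fix $v\in\mathcal C$ and put $B=\overline{\mathcal C}\cap(v+E')$. This is the epigraph of a function with positive definite Hessian, defined on all of $(v+E')/\mathbb Rp$. Its recession cone is $R$. The stabilizer $G'$ of $v+E'$ in $\hat G$ acts simply transitively on $(v+E')/\mathbb Rp$, and so on $\partial B$. In particular $G'$ is connected.

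Let $R^*\subset(E')^*$ be the open dual cone of $R$. It is proper. Each $\xi\in R^*$ attains its minimum on $B$ at a unique point $b(\xi)$, and this identifies $R^*/\mathbb R_+$ diffeomorphically with $\partial B$. Hence $\mathbb R_+\times G'$ acts simply transitively on $R^*$, by $\xi\mapsto t\,\xi\circ g^{-1}$.

The support function $c(\xi)=-\xi(b(\xi)-v)$ satisfies $dc_\xi=v-b(\xi)$ and
$$c(t\,\xi\circ g^{-1})=t\,c(\xi)+t\,\xi(g^{-1}v-v).$$
So Lemma 5 applies to it, with the character $(t,g)\mapsto t$. Subtracting a linear function from $c$ amounts to moving the origin $v$ within $v+E'$.

In cases (a) and (b) the function becomes exactly equivariant. Then the new origin is fixed by $G'$, which contradicts transitivity on $(v+E')/\mathbb Rp$.

In case (c) we have $r\ge2$, and the positive linear function $d_1$ on $R^*$ is a vector $p'\in R$. It is an eigenvector of $G'$. By (F1), the image of $\hat G$ in $\mathrm{GL}((E')^*)$ acts freely on $R^*$, so it equals the image of $\mathbb R_+\times G'$. Hence $p'$ is an eigenvector of $\hat G$.

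Since $p'\in E_p$, we have $E_{p'}\subset E_p$. Equality holds by minimality. So $B$, and hence $\partial B$, projects onto $(v+E')/\mathbb Rp'$. The functional $e_r\in(E')^*$ vanishes at $p'$, so it takes all real values on $\partial B-v$. But
$$dc_\xi(e_r)=-\psi_r\,d_1(\xi)/d_r(\xi)+\text{const}$$
is bounded above. This is a contradiction. ∎

**Proposition 8.** *There is a proper open convex cone $P\subset V$ with a simply transitive triangular group $S$, in whose normal decomposition $p=e_r$, such that*
$$\mathcal C=\{v\in P+\mathbb Rp:\ d_r>c(d_1,\dots,d_{r-1})\}.$$
*Here $c$ has one of the forms* (a), (b), (c) *of Lemma 5, with $r-1$ in place of $r$. In cases* (b) *and* (c), *the vertex $1$ is a source for $P$. Moreover, put*
$$\omega=\alpha_r-\sum_{i<r}s_i\alpha_i .$$
*In cases* (a) *and* (b), *$\hat{\mathfrak g}=\ker\omega\ltimes\mathfrak n$. In case* (c), *the same holds after adding to each $Z\in\ker\omega$ the map*
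$$v\mapsto-\sum_{1<i<r}\psi_i(\alpha_i-\alpha_1)(Z)\,e_1^*(v)\,p,$$
*which commutes with $\ker\omega\ltimes\mathfrak n$.*

*Proof.* **Step 1: $F$ is quadratic on fibres.** Let $1\ne g\in G_0$ and $v\in\mathcal C$. Apply (F3) to the cone $\overline{\mathcal C}\cap(\mathbb Rv+E)$. An eigenvector outside $E$ would give a fixed point of $g$ in $v+E$, which is impossible. So by Lemma 7 the spectral radius of $g$ on $\mathbb Rv+E$ is $\lambda(g)$. The same holds for $g^{-1}$, and $1$ is an eigenvalue. Hence $g$ is unipotent on $\mathbb Rv+E$.

Choose coordinates $(x,y,z)\in W\oplus U\oplus\mathbb Rp$, with $E=U\oplus\mathbb Rp$ and $U$ Euclidean. For fixed $x\in P_0$, the group $G_0$ acts transitively on $\{x\}\times U$ by volume-preserving affine maps. It changes $F(x,\cdot)$ only by affine functions. So $\det\operatorname{Hess}F(x,\cdot)$ is a positive constant.

The Jörgens–Calabi–Pogorelov theorem [Po] says that a smooth entire convex function with this property is quadratic. Thus
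$$F(x,y)=\langle M(x)^{-1}y,y\rangle+2\langle b(x),y\rangle+c_0(x),$$
with $M(x)$ positive definite.

The linear part of $g\in G_0$ on $U\cong E/\mathbb Rp$ is unipotent and preserves a positive definite form, so it is the identity. Hence
$$g(x,y,z)=(x,\ y+\mu(x),\ z+2\langle\eta,y\rangle+\ell(x)),$$
with $\eta\in U$ and $\mu,\ell$ linear. Invariance of the graph gives
$$\mu(x)=M(x)\eta,\qquad\ell(x)=\langle M(x)\eta,\eta\rangle+2\langle M(x)b(x),\eta\rangle .$$
By transitivity every $\eta$ occurs. So $M(x)$ and $M(x)b(x)$ are linear in $x$. Replacing the coordinate $y$ by $y+M(x)b(x)$, we obtain
$$F(x,y)=\langle M(x)^{-1}y,y\rangle+c(x).$$
The group $G_0$ preserves both $x$ and $q=z-\langle M(x)^{-1}y,y\rangle$.

**Step 2: a complement to $G_0$.** The group $G_0$ acts simply transitively on the linear complements of $\mathbb Rp$ in $E$. So the stabilizer of $U$ in $\hat G$ maps isomorphically onto $S_0$. Write its element over $s\in S_0$ as
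$$(x,y,z)\mapsto(sx,\ \rho(s)y+\mu(x),\ \lambda(s)z+\ell(x)).$$
In the equation expressing invariance of the graph, compare the terms of degree 1, 2 and 0 in $y$. We get
$$\mu=0,\qquad\rho(s)^TM(sx)^{-1}\rho(s)=\lambda(s)M(x)^{-1},\qquad c\circ s=\lambda(s)c+\ell .$$
So Lemma 5 applies to $c=F(\cdot,0)$ on $P_0$. Change $z$ by a linear function of $x$ to put $c$ in normal form.

**Step 3: the cone.** Put $P=\{x\in P_0,\ q>0\}$. It is convex and proper, because $q>0$ says that the matrix $\begin{pmatrix}M(x)&y\\y^T&z\end{pmatrix}$ is positive definite.

Let $S$ be generated by $G_0$, the block diagonal maps $(s,\rho(s),\lambda(s))$, and the dilations $(x,y,z)\mapsto(x,ty,t^2z)$ with $t>0$. The last two kinds of maps commute with each other and normalize $G_0$. So $S$ is triangular and acts simply transitively on $P$. Take the normal decomposition $V=\bigoplus V_{ij}$ at the point $(e,0,1)$, where $e$ is the base point of $P_0$.

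The eigenvector $p$ is a multiple of $e_r$ for a sink, which we number $r$. Since $\overline P\cap E$ is the ray through $p$, no other $e_i$ lies in $E$. Let $0\ne v\in V_{ij}$ with $i<j$. If $v\in E$ then $e_j\in E$, so $j=r$. If $j=r$, the curve
$$\exp(tL_v)e_i=e_i+tv+t^2|v|^2e_r$$
projects into the proper cone $\overline{P_0}$, so $v\in E$.

Thus $E=\bigoplus_iV_{ir}$, and deleting the index $r$ gives the normal decomposition of $P_0$. In particular $d_1,\dots,d_{r-1}$ are the corresponding functions on $P_0$, and sources remain sources. Finally $d_r=q$, since both transform by the character of $p$ and equal $1$ at the base point. This also gives $p=e_r$.

The description of $\mathcal C$ follows. That of $\hat{\mathfrak g}$ follows from $\lambda=\prod_{i<r}\chi_i^{s_i}$ and $\ell=c\circ s-\lambda(s)c$. ∎

## 6. End of the proof of Theorem 1

We keep the notation of Proposition 8. The coefficients of $\omega$ have the following signs.

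* In case (a), $r\ge3$, and $\omega$ is positive at $r$ and negative at every other vertex.
* In case (b), $r\ge3$, and $\omega$ is negative at $1$ and positive at every other vertex.
* In case (c), $\omega=\alpha_r-\alpha_1$.

### The conservation law

The nilpotent matrices in $\hat{\mathfrak g}$ form $\mathfrak n$, so $[\mathfrak g,\mathfrak g]\subset\mathfrak n_0\subset\mathfrak n$. The algebra $[\mathfrak g,\mathfrak g]$ contains every $\mathfrak n_{ij}$ whose weight is not proportional to $\omega$. The only exception is $\mathfrak n_{1r}$ in case (c), which is central in $\mathfrak n$. Hence $[\mathfrak n_0,\mathfrak n_0]=[\mathfrak n,\mathfrak n]$. By Proposition 4(3), $\ker\omega$ acts with trace zero on both $\mathfrak n$ and $[\mathfrak n,\mathfrak n]$.

Let $\mathfrak m$ be either of these algebras, and put
$$\delta_j(\mathfrak m)=\sum_{i<j}\dim(\mathfrak m\cap\mathfrak n_{ij})-\sum_{l>j}\dim(\mathfrak m\cap\mathfrak n_{jl}).$$
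The trace of $\mathfrak a$ on $\mathfrak m$ is $\frac12\sum\delta_j(\mathfrak m)\alpha_j$. Therefore
$$\sum_j\delta_j(\mathfrak m)\alpha_j=\theta\,\omega,\qquad\text{with }\theta>0\text{ if }\mathfrak m\ne0.\tag{6}$$
Indeed, $\theta=\delta_r\ge0$. If $\mathfrak m\ne0$, then $\delta_i<0$ for the least $i$ such that some $\mathfrak m\cap\mathfrak n_{ij}$ is nonzero, so $\theta\neq 0$.

We also need the following fact:
$$[\mathfrak n,\mathfrak n]\cap\mathfrak n_{il}\ne0\iff\text{there is a path }i\to j\to l.\tag{7}$$
The forward implication follows from the weights. Conversely, take nonzero $a\in V_{ij}$ and $b\in V_{jl}$. Then $L_bL_a^2e_i=2|a|^2b\ne0$, while $L_be_i=0$. So $[L_b,L_a]\ne0$.

In the computations below, a product $L_vv'$ is zero whenever its weight does not occur in $V$.

### Case (a)

Suppose $[\mathfrak n,\mathfrak n]\ne0$. By (6) and (7), every vertex $i<r$ starts a path of length two. This is false for $i=r-1$. So $\mathfrak n$ is abelian, and there is no path of length two.

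If $\mathfrak n=0$, then $d_r$ is linear and negative on $\hat Y$, and hence negative on $\mathcal C$. This contradicts the description of $\mathcal C$. So $\mathfrak n\ne0$, and by (6) every $i<r$ has an outgoing edge. The edges are therefore exactly $i\to r$ for $i<r$. Put $m_i=\dim V_{ir}$. Then (6) gives $s_i=m_i/m$.

For $b=\sum b_i$ with $b_i\in V_{ir}$, we have
$$\exp(L_b)\sum_{i\le r}d_ie_i=\sum_{i<r}d_i(e_i+b_i+|b_i|^2e_r)+d_re_r .$$
These are the coordinates of (A\*), with $q=d_r$. An element of $\exp\mathfrak a$ makes $\kappa=1$.

### Case (b)

If $[\mathfrak n,\mathfrak n]\ne0$, then every vertex $j>1$ ends a path of length two. This is false for $j=2$. So again there is no path of length two.

If $\mathfrak n=0$, we get (D) in the affine chart $d_1=1$. Otherwise, by (6), every $j>1$ has an incoming edge. So the edges are exactly $1\to j$ for $j>1$, and the coefficients of $\omega$ at these vertices are proportional to $m_j=\dim V_{1j}$.

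For $y=\sum y_j$ with $y_j\in V_{1j}$, we have
$$\exp(L_y)\Big(e_1+\sum_{j>1}d_je_j\Big)=e_1+y+\sum_{j>1}(d_j+|y_j|^2)e_j .$$
After rescaling by $\exp\mathfrak a$, this gives (A).

### Case (c)

Call a vertex $i$ *middle* if $1<i<r$. By (6), $\delta_i$ vanishes at middle vertices, for both $\mathfrak n$ and $[\mathfrak n,\mathfrak n]$.

Suppose there is an edge $i\to j$ between middle vertices, and choose one with $i$ least. Since $\delta_j(\mathfrak n)=0$, the vertex $j$ has an outgoing edge. So $i$ starts a path of length two. Since $\delta_i([\mathfrak n,\mathfrak n])=0$, (7) shows that $i$ also ends a path $i''\to i'\to i$. Then $i'$ is middle, contradicting the choice of $i$.

So every edge has the form $1\to i$, $i\to r$ or $1\to r$. For middle $i$ we have $\dim V_{1i}=\dim V_{ir}=:m_i$. Put $u=\dim V_{1r}$.

Let $a\in\bigoplus V_{1i}$, $b\in\bigoplus V_{ir}$ and $y\in V_{1r}$, where the sums run over middle vertices. Define $J(a)b=L_ba\in V_{1r}$. The weights give $[L_y,L_a]=[L_y,L_b]=0$, and evaluating at the base point gives $[L_b,L_a]=L_{J(a)b}$.

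Apply the first of these three identities to the base point and the second to $a$. This gives
$$L_ay=L_ya=J(a)^Ty.$$
Apply the third to $a$. This gives
$$2\sum|a_i|^2b_i-J(a)^TJ(a)b=J(a)^TJ(a)b,$$
which implies (1). Finally,
$$\begin{aligned}
\exp(L_a+L_y)\exp(L_b)\Big(e_1+\sum d_ie_i+qe_r\Big)
={}&e_1+a+y+\sum(d_i+|a_i|^2)e_i\\
&+\Big(\sum d_ib_i+J(a)^Ty\Big)+\Big(q+|y|^2+\sum d_i|b_i|^2\Big)e_r .
\end{aligned}$$
These are the coordinates (2), so we get (B).

In each case the description of $\hat{\mathfrak g}$ in Proposition 8 shows that $G$ is the group of §2. So $\Omega'=Y\cup\operatorname{int}\operatorname{conv}Y$ is a model with group $G$, and it lies in $\Omega$. By Proposition 4(1), $\Gamma$ is a cocompact lattice in $\mathcal G(\Omega')$. Theorem 1 is proved. ∎

## 7. Uniqueness and examples

**Proof of Theorem 2.** A projective embedding that is a homotopy equivalence lifts to a projective map conjugating the holonomy groups. This gives one direction.

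For the other, by Theorem 1 it suffices to compare two models $\Omega$ and $\Omega'$, with groups $G$ and $G'$, such that one virtually solvable group $\Gamma$ is a torsion-free cocompact lattice in both $\mathcal G(\Omega)$ and $\mathcal G(\Omega')$.

*The groups agree.* Let $G_\Gamma$ be the group built from $\Gamma$ in Step 1 of Proposition 4. It lies in the Zariski closure of $\Gamma$, so it normalizes $G$. By Lie's theorem $GG_\Gamma$ is triangular, so $GG_\Gamma/G$ is a simply connected solvable group. In $\mathrm{PGL}(V)$ we have $G_\Gamma\subset\Gamma B\subset GOB$ for some compact set $B$. So the image of $G_\Gamma$ in this quotient is relatively compact, hence trivial. Comparing dimensions gives $G=G_\Gamma$. Likewise $G'=G_\Gamma$.

*The orbits.* Thus $\partial\Omega'$ is a $G$-orbit with definite second fundamental form. Use the coordinates of $\Omega$, and put $d_i=x_i$ in cases (D) and (A\*). The orbit does not lie in a hyperplane, or in one of the invariant ruled hypersurfaces $d_i=0$. Away from these, the formulas of §2 remain valid with absolute values inside logarithms and powers.

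In cases (A) and (B), formula (3) shows that $d_i>0$ on $\partial\Omega'$ whenever $m_i>0$. In case (A\*), formula (4) shows that $\kappa$ and all the $x_i$ have the same sign. Replacing homogeneous coordinates by their negatives if necessary, this sign is positive.

The remaining signs are those of the $x_i$ in case (D), and of the $x_i$ with $m_i=0$ in case (B). The corresponding reflections $\epsilon_i:x_i\mapsto-x_i$ centralize $G$. We claim that $\Gamma$ is affine and permutes them by conjugation.

In case (D), $\Gamma$ permutes the coordinate hyperplanes of $V$, and preserves the one spanned by $\overline\Omega\setminus\Omega$. In case (B), the $G$-invariant hyperplanes are the hyperplane at infinity and the $\{x_i=0\}$ with $m_i=0$. The $G$-fixed points are the directions of the $z$-axis and of these $x_i$-axes. So the $\epsilon_i$ correspond exactly to the non-incident pairs of a fixed point and an invariant hyperplane. The claim follows in both cases.

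Let $\epsilon$ be the product of those $\epsilon_i$ whose hyperplane separates $\partial\Omega$ from $\partial\Omega'$. Since $\Gamma$ preserves both hypersurfaces, it commutes with $\epsilon$. Replace $\Omega'$ by $\epsilon\Omega'$.

In all four cases, $\Omega'$ is now a sublevel set of $h$, because a model is the convex hull of its boundary. It is the image of $\Omega$ under a dilation of coordinates or a translation in $z$. One of $\Omega,\Omega'$ contains the other, so their quotients by $\Gamma$ are equivalent. ∎

**Proof of Corollary 3.** (1) Models (A) and (A\*) have $n\ge4$, with equality only for $k=2$ and $m_1=m_2=1$. In that case $G=\mathrm{Sol}$. A model (B) with $m>0$ has $k,u\ge1$, so $n\ge5$. This proves the statement for $n\le3$.

For $n=4$, the boundary is a closed aspherical 3-manifold whose fundamental group is that of a flat or Sol manifold. By geometrization it is such a manifold. Conversely, every closed flat 3-manifold bounds a quotient of a horoball in $\mathbb H^4$. For the model
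$$(x_1-y_1^2)(x_2-y_2^2)\ge1,\qquad x_i>y_i^2,$$
the group $O$ contains the sign changes of $y_1,y_2$ and the exchange of indices. These generate a dihedral group of order 8. So $\mathcal G(\Omega)$ contains the full isometry group of Sol, and every closed Sol manifold occurs.

(2) Let $\sigma_1,\dots,\sigma_k$ represent the archimedean places. Put $m_i=1$ for a real place and $m_i=2$ for a complex place. Let $(\eta,\varepsilon)\in\mathcal O_F\rtimes\mathcal U$ act on the model (A) by
$$(d_i,y_i)\mapsto\big(|\sigma_i(\varepsilon)|^2d_i,\ \sigma_i(\varepsilon)y_i+\sigma_i(\eta)\big).$$
Since $\prod|\sigma_i(\varepsilon)|^{m_i}=1$, these maps lie in $\mathcal G(\Omega)$. The ring $\mathcal O_F$ is a lattice in $\mathbb R^m$. By Dirichlet's unit theorem, the group is a torsion-free cocompact lattice.

(3) We have $[\Gamma_0,\Gamma_0]\subset N_0\subset N$, and §6 shows that $N$ is nilpotent of class at most 2. This gives the bound.

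For sharpness, take (B) with $k=m_1=1$, $u=n-4$ and $J(a)b=(ab,0,\dots,0)$. Then $G=(\mathrm{Heis}\rtimes\mathbb R)\times\mathbb R^{n-5}$. Here $\mathrm{Heis}=\mathbb R^2\times\mathbb R$ has product
$$(v,s)(v',s')=\big(v+v',\ s+s'+\tfrac12\det(v,v')\big),$$
and $t\in\mathbb R$ acts on $v$ by $\operatorname{diag}(e^t,e^{-t})$.

The matrix $\begin{pmatrix}2&1\\1&1\end{pmatrix}$ is conjugate in $\mathrm{SL}_2(\mathbb R)$ to such a diagonal matrix, and it preserves the lattice $\Delta=\mathbb Z^2\times\frac12\mathbb Z$ of $\mathrm{Heis}$. So $G$ has a cocompact lattice $(\Delta\rtimes\mathbb Z)\times\mathbb Z^{n-5}$. The commutator subgroup of any finite-index subgroup projects onto a finite-index subgroup of $\mathbb Z^2$, so it is not abelian. Hence every finite-index subgroup has derived length 3. ∎

## References

[BCL] S. Ballas, D. Cooper, A. Leitner, *Generalized cusps in real projective manifolds: classification*, J. Topol. 13 (2020); arXiv:1710.03132.

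[BCL2] S. Ballas, D. Cooper, A. Leitner, *The moduli space of marked generalized cusps in real projective manifolds*, Conform. Geom. Dyn. 26 (2022).

[Bi] G. Birkhoff, *Linear transformations with invariant cones*, Amer. Math. Monthly 74 (1967).

[Ch] S. Choi, *A classification of radial and totally geodesic ends of properly convex real projective orbifolds III*, arXiv:1507.00809.

[CLT] D. Cooper, D. Long, S. Tillmann, *Deforming convex projective manifolds*, Geom. Topol. 22 (2018), 1349–1404.

[CT] D. Cooper, S. Tillmann, *On properly convex real-projective manifolds with generalized cusps*, arXiv:2009.06569.

[DV] F. Dillen, L. Vrancken, *Calabi-type composition of affine spheres*, Differential Geom. Appl. 4 (1994).

[Fl] B. Fléchelles, *On cusp holonomies in strictly convex projective geometry*, arXiv:2512.00197.

[FG] D. Fried, W. Goldman, *Three-dimensional affine crystallographic groups*, Adv. Math. 47 (1983).

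[Po] A. V. Pogorelov, *On the improper convex affine hyperspheres*, Geom. Dedicata 1 (1972).

[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Vi] E. B. Vinberg, *The theory of convex homogeneous cones*, Trans. Moscow Math. Soc. 12 (1963).
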